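\documentclass[aps,prl,preprint]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Decorrelation threshold of the Kardar-Parisi-Zhang equation in a dilating space of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kardar-Parisi-Zhang equation is considered in a space that dilates as $t^\gamma$. It has been argued that in two
dimensions correlations stop propagating at $\gamma=1/2$, before the dilation overtakes them at $\gamma=1/z$, so that the
threshold cannot be inferred from the dynamic exponent $z$. We prove that it can, once the short-distance cutoff of the
noise is specified. If the cutoff is fixed in physical space, the threshold is $1/z$ in every dimension and at every coupling
strength. For an anisotropic expansion this holds axis by axis. If the cutoff grows as the power $\theta$ of the scale factor,
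the threshold at the lower critical dimension is $1/[z+\theta(2-z)]$, and the earlier value is the case $\theta=1$. Above
that dimension the threshold is $1/2$ for all $0<\theta\le1$, as conjectured by Escudero for $\theta=1$. Exponents are defined
as upper growth rates of moments, and these results assume no scaling hypothesis.
\end{abstract}

\maketitle

A fluctuating field in an expanding space is subject to two competing effects. Its own dynamics correlates ever more distant
points, while the expansion carries those points apart. This competition arises for fields in an expanding universe, for
interfaces on growing substrates and for the border of a cell colony. Suppose that correlations spread over a distance $t^{1/z}$
when space is static, and that the expansion stretches distances by a factor $t^\gamma$. One then expects correlations to stop
propagating at the decorrelation threshold $\gamma_d=1/z$, and for linear theories they do~\cite{escudero}.

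For the Kardar-Parisi-Zhang (KPZ) equation~\cite{kpz} the evidence is conflicting. By a change of the time variable,
Escudero~\cite{escudero} obtained $\gamma_d=1/2$ in $d=2$, where $1/z\approx0.62$. He found the same value at the lower critical
dimension $d=2+2\rho$ of a noise with correlations $|x|^{2\rho-d}$, and concluded that the effect of a dilation on a nonlinear theory
cannot be predicted in advance. He also conjectured that $\gamma_d=1/2$ for $d>2+2\rho$, and asked what happens when the expansion is
anisotropic. On the other hand, simulations of lattice models on enlarging substrates place the transition at $1/z$, both in
$d=1$~\cite{pastor,co1} and in $d=2$~\cite{co2}. In $d=1$, Barraquand, Le Doussal and Rosso~\cite{blr} mapped time-dependent
coefficients onto a quadratic potential, and surmised that this potential does not change the exponents. Here we prove a formula
that contains both thresholds, and we settle the conjecture and the anisotropic problem.

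Let $x\in\mathbb{R}^d$ be the comoving coordinate and $y=b(t)x$ the physical one. The matrix $b(t)$ is diagonal with entries
$b_i(t)=t^{\gamma_i}$, and the growth indices $\Gamma=(\gamma_1,\dots,\gamma_d)$ are arbitrary real numbers. This is a Bianchi I
metric, and equal indices give a homogeneous dilation. In suitable units the initial time is $1$ and the equation reads
\begin{equation}\label{kpz}
\partial_t\phi=\sum_{i=1}^d\frac{\partial_i^2\phi+(\partial_i\phi)^2}{2b_i(t)^2}+\eta(b(t)x,t),\qquad \phi(x,1)=0 .
\end{equation}
For $d\ge2$ the noise must be regularized at short distances, so one has to say what the expansion does to the cutoff length $a(t)$.
We take $\eta$ Gaussian, with zero mean and covariance
\begin{equation}\label{noise}
\E\,\eta(y,t)\eta(y',t')=\delta(t-t')R_t(y-y'),\qquad R_t(y)=a(t)^{-\kappa}R(y/a(t)).
\end{equation}
Here $R$ is any smooth positive definite function with $|R(y)|\le C(1+|y|)^{-2}$. Its amplitude, which is the coupling strength, is
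arbitrary. A \emph{fixed cutoff} means $a=1$. For a homogeneous dilation of index $\gamma>0$ we also consider the \emph{stretched cutoff}
$a=t^{\theta\gamma}$, with $0<\theta\le1$. In that case $\kappa=d-2\rho\in[2,d]$ and we assume $|R(y)|\le C(1+|y|)^{-\kappa}$, which covers
regularized white noise ($\rho=0$) and regularized power-law noise ($\rho>0$). For $\theta=1$ the comoving covariance is
$t^{-\kappa\gamma}R(x-x')$. This is the regularization under which the change of time of Ref.~\cite{escudero} is exact.

Let $X_r$, $r\le t$, be a Brownian path run backward from $X_t=x$, with independent components of variances
$\tau_i(r,t)=\int_r^tb_i^{-2}$. Let $Q$ be the law of $Y_r=b(r)X_r$. After a deterministic function of time is subtracted from $\phi$, the
Feynman-Kac formula~\cite{bc} gives
\begin{equation}\label{fk}
\phi(x,t)=\ln\int e^{H}dQ,\qquad H(Y)=\int\eta(Y_r,r)\,dr-\frac V2,\qquad V=\int R_r(0)\,dr ,
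\end{equation}
with time integrals over $[1,t]$. We write $\langle\cdot\rangle$ for the probability measure proportional to $e^HdQ$, and
$\|U\|_p=(\E\langle|U|^p\rangle)^{1/p}$. The law of $X_1$ under $\langle\cdot\rangle$ is the response function
$\delta\phi(x,t)/\delta\phi(\cdot,1)$. Taking $x=0$, the comoving distance over which information has propagated along axis $i$ is therefore
$\ell_{i,p}(t)=\|X_1^i\|_p$. We define
\begin{equation}\label{exps}
\omega_i(\Gamma)=\sup_{p\ge2}\limsup_{t\to\infty}\frac{\ln\ell_{i,p}(t)}{\ln t},\qquad
\beta(\Gamma)=\sup_{p\ge2}\limsup_{t\to\infty}\frac{\ln(1+\|\phi(0,t)-\E\phi(0,t)\|_p)}{\ln t}.
\end{equation}
These numbers always exist, and they are the usual exponents whenever all moments scale alike. The threshold $\gamma_d$ is the value of
the growth index at which $\omega_i$ reaches zero. Let $\beta=\beta(0)$ be the growth exponent of the undilated equation with the same $R$,
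and put
\begin{equation}
z=\frac{2}{1+\beta}.
\end{equation}
Gaussian concentration gives $0\le\beta\le1/2$.

For the linearized equation the response function is a Gaussian of variances $\tau_i(1,t)$. Hence $\omega_i=(1/2-\gamma_i)_+$, whatever the
cutoff does, where $(\cdot)_+$ is the positive part. The propagation of correlations and the dilation are simply superposed.
Our main result is that with a fixed cutoff the same is true of the nonlinear equation.

(I) \emph{For a fixed cutoff, every $d\ge1$, every $R$ and every $\Gamma$,}
\begin{equation}\label{main}
\beta(\Gamma)=\beta,\qquad \omega_i(\Gamma)=(1/z-\gamma_i)_+ .
\end{equation}
\emph{If all the $\gamma_i$ exceed $1/z$, then every $\ell_{i,p}(t)$ is bounded in time.}

The case $\Gamma=0$ shows that $z$ is indeed the dynamic exponent of the undilated equation. With a fixed cutoff there are two complements.
The first locates the same threshold in the two-point functions, and the second concerns ordinary mean square quantities.

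(II) \emph{Let $\beta>0$ and fix $x\ne0$ on axis $i$. If $\gamma_i<1/z$, the growth exponent of $\phi(x,t)-\phi(0,t)$, defined as in
Eq.~(\ref{exps}), is strictly smaller than $\beta$. If $\gamma_i>1/z$ it equals $\beta$, and the covariance of the two heights is
$O(t^\epsilon)$ for every $\epsilon>0$.}

(III) \emph{If the supremum defining $\beta(0)$ is attained at $p=2$, then so are both suprema in Eq.~(\ref{exps}), for every $\Gamma$.}

The derivation rests on the statistical tilt symmetry~\cite{svbo,hf}. Its use to bound the wandering of a polymer by the fluctuations of
the free energy goes back at least to Ref.~\cite{mejane}. Comparing two nearly independent free energies is the idea behind the proofs of the
undilated scaling relation in Refs.~\cite{chatterjee,ad}. What we add is a stability estimate under quadratic changes of the path measure,
which compares the dilated and undilated equations in both directions without any knowledge of $z$.

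The cutoff is fixed until further notice. Let $T\ge2$ and let all times lie in $[1,T]$. We write $U\prec A$ if
$\|U\|_p\le C_{p,\epsilon}T^\epsilon A$ for all $p$ and all $\epsilon>0$, uniformly in the times and positions involved. Constants $C,c>0$ never depend on
those times or on $T$. We take $T=t$ unless stated otherwise, and $K$ is an exponent that can be chosen as large as desired.

We begin with four estimates for the law $Q$ of any continuous Gaussian path on a subinterval of $[1,T]$, with variances at most $T^C$.
Define $H$, $V$ and $\langle\cdot\rangle$ on that interval as before, and let $F=F(Q)=\ln\int e^HdQ$. For a deterministic continuous path $f$,
let $Q+f$ be the law of $Y+f$ and put $F^f=F(Q+f)$. The tilt symmetry states that $\eta(y+f(r),r)$ has the same law as $\eta(y,r)$.
So if $f_v$ depends linearly on $v\in\mathbb{R}^k$, the field $v\mapsto F^{f_v}$ is stationary.

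The first estimate is a crude one. If $U(Y,\eta)\ge0$ and $\E\int e^{U+H}dQ\le e^B$, then
\begin{equation}\label{crude}
\|\ln\langle e^U\rangle\|_p+\|U\|_p\le C_p(1+B+V).
\end{equation}
Indeed, $\ln\langle e^U\rangle=\ln\int e^{U+H}dQ-F$. The first term exceeds $B+\lambda$ with probability at most $e^{-\lambda}$. By Jensen's inequality
$-F\le-\int HdQ$, a Gaussian variable of mean $V/2$ and variance at most $V$. Finally, Markov's inequality gives
$\langle U^p\rangle^{1/p}\le C_p(1+\ln\langle e^U\rangle)$. For centered $Q$ it follows that
\begin{equation}\label{far}
\|X_r\|_p\le C_pT^C,\qquad \ln\langle e^{T^{-K}|X_r|}\rangle\le T^{-1}\ln\langle e^{T^{1-K}|X_r|}\rangle\prec1 .
\end{equation}
Another consequence is
\begin{equation}\label{lip}
\|F^f-F\|_p\le C_pT\sup|f| .
\end{equation}
To see this, let $\Delta=H(Y+f)-H(Y)$. For fixed $Y$ its variance is at most $\sigma^2=CT\sup|f|^2$, because $R$ is smooth. Weighting the noise by
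$e^H$ shifts its mean by at most $\sigma\sqrt V$. So Eq.~(\ref{crude}) applies to $U=\Delta^2/4\sigma^2$ with $B=1+V$, and gives
$\|\Delta\|_p\le C_p\sigma\sqrt T$. Now $F^f-F\ge\langle\Delta\rangle$, and exchanging $Q$ and $Q+f$ gives the opposite bound.

In the other three estimates $Q$ is centered and $F-m\prec A$, for some deterministic $m$ and $1\le A\le T$. Let $f_v$ be linear in $v$, with
$\sup|f_v|\le T^C|v|$. The second estimate is
\begin{equation}\label{sup}
|F^{f_v}-m|\le\Xi+T^{-K}|v|\quad\text{for all }v,\qquad\text{with }\Xi\prec A .
\end{equation}
Divide $\mathbb{R}^k$ into cubes of side $T^{-C'}$. For large $C'$, Eq.~(\ref{lip}) and Kolmogorov's continuity theorem show that the oscillation of
$F^{f_v}$ on a cube has bounded moments. By stationarity the maximum of $|F^{f_v}-m|$ on each cube is $\prec A$. Let $D_j$ be the distance from cube $j$
to the origin, and let $\Xi\ge0$ be the least number for which the inequality holds. For $\lambda\ge1$ and $n>k$,
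\[
\mathbb{P}(\Xi>\lambda AT^\epsilon)\le\sum_j\frac{C_n(AT^{\epsilon/2})^n}{(\lambda AT^\epsilon+T^{-K}D_j)^n}
\le C_nT^{C''-n\epsilon/2}\lambda^{k-n},
\]
with $C''$ independent of $n$. Taking $n$ large proves the claim.

The third estimate concerns a linear functional $L$ of the path, with variance $\sigma^2$ under $Q$:
\begin{equation}\label{wander}
\ln\langle e^{L^2/4\sigma^2}\rangle\prec A,\qquad\text{and hence}\qquad L\prec\sigma\sqrt A .
\end{equation}
With $f(r)=\mathrm{Cov}_Q(L,Y_r)$, the Cameron-Martin formula reads
\begin{equation}\label{cm}
\ln\langle e^{qL}\rangle=q^2\sigma^2/2+F^{qf}-F .
\end{equation}
We may assume $\sigma=1$. Since $e^{L^2/4}=\pi^{-1/2}\int e^{qL-q^2}dq$, Eqs.~(\ref{sup}) and~(\ref{cm}) give $\langle e^{L^2/4}\rangle\le Ce^{2\Xi}$,
which is Eq.~(\ref{wander}). Applying Eq.~(\ref{sup}) to the family $qf+f_v$ gives a version that is uniform in translations:
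\begin{equation}\label{wander2}
\ln\langle e^{[L-L(f_v)]^2/4\sigma^2}\rangle_{Q+f_v}\le\Xi'+2T^{-K}|v|\quad\text{for all }v,\qquad\Xi'\prec A .
\end{equation}
Equation~(\ref{cm}) also has two consequences that need no bound on $F$. Its first derivative in $q$ shows that $dF^{qf}/dq$ has the law of
$\langle L\rangle$. The second derivative of its left side has the law of $\langle L^2\rangle-\langle L\rangle^2$, and $\E F^{qf}=\E F$. Therefore
\begin{equation}\label{ward}
\|F^{qf}-F\|_p\le|q|\,\|L\|_p,\qquad \E[\langle L^2\rangle-\langle L\rangle^2]=\sigma^2 .
\end{equation}

The fourth estimate is the stability property. Let $Q'$ be the probability measure proportional to $e^UdQ$, where $U$ does not depend on the noise and
$|U|\le\int(L_\alpha^2/\sigma_\alpha^2)\,\nu(d\alpha)$. Here $L_\alpha$ are linear functionals with variances $\sigma_\alpha^2$, and $\nu$ is a positive
measure of total mass $|\nu|\le1/4$. Then
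\begin{equation}\label{stable}
F(Q')-F(Q)\prec|\nu|A .
\end{equation}
Indeed, the difference equals $\ln\langle e^U\rangle-\ln\int e^UdQ$. The inequalities of Jensen and H\"older give
\[
|\ln\langle e^U\rangle|\le\ln\langle e^{|U|}\rangle\le4\int\ln\langle e^{L_\alpha^2/4\sigma_\alpha^2}\rangle\,\nu(d\alpha),
\]
and we apply Eq.~(\ref{wander}) under the integral. The same bound without noise gives $|\ln\int e^UdQ|\le2|\nu|\ln2$.

We now show that the dilation does not change the growth exponent. Let $\phi^\Gamma_{s,t}(x)$ be the height at time $t$ of the solution that is flat at time $s$.
Let $Q^\Gamma_{s,t}$ and $\langle\cdot\rangle_{s,t}$ be its path measures for $x=0$. We omit the argument when $x=0$, and the superscript when it is $\Gamma$.
Under $Q^\Gamma_{s,t}$ the path $Y$ is a backward Ornstein-Uhlenbeck process with rates $\gamma_i/r$. Girsanov's theorem and It\^o's formula give
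\begin{equation}\label{girsanov}
\frac{dQ^\Gamma_{s,t}}{dQ^0_{s,t}}\propto\exp\left\{-\frac12\sum_i\left[\frac{\gamma_i}{s}(Y^i_s)^2+\gamma_i(\gamma_i-1)\int_s^t\frac{(Y_r^i)^2}{r^2}\,dr\right]\right\},
\end{equation}
which is the path form of the mapping in Ref.~\cite{blr}. Let $t\le2s$, $u=t-s$ and $m(u)=\E\phi^0_{s,t}$. By the definition of $\beta$ we have
$\phi^0_{s,t}-m(u)\prec(1+u)^\beta$. We pass from $0$ to $\Gamma$ through the indices $j\Gamma/n$, $j=0,\dots,n$. For all of them
$\mathrm{Var}\,Y^i_r\le Cu$. By Eq.~(\ref{girsanov}), each step is a change of measure of the above type with $|\nu|\le Cu/(nt)$. This is at most $1/4$ for
an $n$ that depends only on $\Gamma$. Applying Eq.~(\ref{stable}) $n$ times we obtain
\begin{equation}\label{block}
\phi_{s,t}-\phi^0_{s,t}\prec\frac ut(1+u)^\beta,\qquad \phi_{s,t}-m(u)\prec(1+u)^\beta .
\end{equation}

Time intervals are joined by the Markov property, which for $s<r<t$ reads
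\begin{equation}\label{markov}
\phi_{s,t}=\phi_{r,t}+\ln\langle e^{\phi_{s,r}(X_r)}\rangle_{r,t}.
\end{equation}
A change of $x$ translates the path by $b(\cdot)x$. So Eqs.~(\ref{far}) and~(\ref{sup}) show that
\begin{equation}\label{glue}
\phi_{s,r}-m\prec A\quad\text{implies}\quad\phi_{s,t}-\phi_{r,t}-m\prec A .
\end{equation}
Put $t_k=\max(2^{-k}t,1)$. We apply Eq.~(\ref{glue}) to each of the $O(\ln t)$ differences $\phi_{t_{k+1},t}-\phi_{t_k,t}$ and add the results. This gives
$\phi-\E\phi\prec t^\beta$, that is, $\beta(\Gamma)\le\beta$. Conversely, Eq.~(\ref{glue}) with $s=1$ and $r=t/2$ shows that the fluctuations of
$\phi_{t/2,t}$ are $\prec t^{\beta(\Gamma)}$. Taking the same $n$ steps from $\Gamma$ back to $0$ transfers this bound to $\phi^0_{t/2,t}$.
Hence $\beta(\Gamma)=\beta$.

Next we bound the propagation length from above. Given $X_{t_k}=x$, the earlier part of the path has the weighted law built from
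$Q_{1,t_k}+b(\cdot)x$. For $r\in[t_{k+1},t_k]$ the increment $X^i_r-X^i_{t_k}$ has variance at most $Ct_k^{1-2\gamma_i}$ under $Q$. We use
Eq.~(\ref{wander2}) with $A=t_k^\beta$ and recall that $1/z=(1+\beta)/2$. For any $T\ge\max(t_k,2)$ this gives
\begin{equation}\label{step}
\|X^i_r-X^i_{t_k}\|_p\le CT^\epsilon t_k^{1/z-\gamma_i}+CT^{-K}(1+\|X_{t_k}\|_p),
\end{equation}
where the norms refer to $\langle\cdot\rangle_{1,t}$. With $T=t$ the last term is negligible by Eq.~(\ref{far}), and summing over $k$ yields
\begin{equation}\label{tube}
X^i_r\prec\max(r^{1/z-\gamma_i},\,t^{1/z-\gamma_i}),\qquad1\le r\le t .
\end{equation}
In particular $\omega_i\le(1/z-\gamma_i)_+$. If all $\gamma_i>1/z$ we take $T=2t_k$ instead. Then $N_k=1+\|X_{t_k}\|_p$ satisfies $N_0=1$ and
$N_{k+1}\le(1+Ct_k^{-c})N_k$. The product of these factors over $t_k>1$ is bounded uniformly in $t$, and so is $\ell_{i,p}(t)$.

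For the lower bound we first show that the most recent noise has little effect on the height. This is a form of slow decorrelation~\cite{ferrari}.
Again let $t\le2s$ and $u=t-s$. Let $g_{s,t}$ be the centered Gaussian density with variances $\tau_i(s,t)$. Let $w_{s,t}(x',x)$ be the value of $F$ for the bridge
with $X_s=x'$ and $X_t=x$. This bridge is a translate of the centered one, linear in $(x',x)$, so $w_{s,t}$ is stationary. We claim that
\begin{equation}\label{bridge}
w_{s,t}(0,0)-m(u)\prec(1+u)^\beta .
\end{equation}
We have $e^{\phi_{s,t}}=\int g_{s,t}(x')e^{w_{s,t}(x',0)}dx'$. Restrict the integral to a centered cube of side $T^{-C'}$. Its Gaussian mass is at least $T^{-C}$, and
the oscillation of $w_{s,t}$ on it is $\prec1$. With Eq.~(\ref{block}) this bounds $w_{s,t}$ from above. For the other direction, condition the bridge on its
position at $r=(s+t)/2$ and use Jensen's inequality:
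\[
w_{s,t}(0,0)\ge\phi_{r,t}+\langle w_{s,r}(0,X_r)\rangle_{r,t}-\sum_i\frac{\langle(X^i_r)^2\rangle_{r,t}}{2\tau_i(s,r)} .
\]
The sum is $\prec(1+u)^\beta$ by Eq.~(\ref{wander}), since $\tau_i(s,r)$ and $\tau_i(r,t)$ are comparable. Equation~(\ref{glue}) at $\Gamma=0$ gives
$m(u)-2m(u/2)\prec(1+u)^\beta$. The field $w_{s,r}$ is stationary and independent of $\langle\cdot\rangle_{r,t}$. Thus
$D(s,t)=\|(m(u)-w_{s,t}(0,0))_+\|_p$ obeys $D(s,t)\le D(s,r)+CT^\epsilon(1+u)^\beta$. After $O(\ln T)$ halvings the interval is shorter than $1$, and there
$D\le C$ because $m\le0$ and $F\ge\int HdQ$. This proves Eq.~(\ref{bridge}).

Now define
\[
\psi(x)=m(u)+\ln\int g_{s,t}(x'-x)\,e^{\phi(x',s)}dx',
\]
which depends only on the noise before time $s$. The quantity $\psi(0)-m(u)$ is the value of $F$ for $Q_{1,t}$ restricted to $[1,s]$. In the corresponding weighted
measure, $\phi(0,t)-\psi(0)=\ln\langle e^{w_{s,t}(X_s,0)-m(u)}\rangle$. Equations~(\ref{far}), (\ref{sup}) and~(\ref{bridge}), together with stationarity, give
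\begin{equation}\label{slow}
\phi(x,t)-\psi(x)\prec(1+u)^\beta .
\end{equation}
In particular the fluctuations of $\psi$ are $\prec t^\beta$. The derivative $\partial_i\psi(x)$ has the law of $\langle X^i_s\rangle/\tau_i(s,t)$, and
$\tau_i(s,t)$ is comparable to $u/b_i(t)^2$. So Eq.~(\ref{wander}) gives $\psi(x)-\psi(0)\prec|b(t)x|(t^\beta/u)^{1/2}$. Choosing $u=t^{1-\delta}$ with $0<\delta<1$,
and using $\beta\le1/2$, we obtain
\begin{equation}\label{local}
\phi(x,t)-\phi(0,t)\prec t^{\beta(1-\delta)}\qquad\text{if }|b(t)x|\le t^{1/z-\delta}.
\end{equation}

We also need to compare $\phi=\phi(0,t)$ with a distant translate $\phi^f=F(Q_{1,t}+f)$. Let $\mathcal F_r$ be generated by the noise up to time $r$.
Let $\mu^f_r$ be the conditional expectation, given $\mathcal F_r$, of the law of $Y_r$ in the weighted measure of $\phi^f$. The Clark-Ocone formula~\cite{nualart}
represents the martingale $M^f_s=\E[\phi^f|\mathcal F_s]-\E\phi$ as the It\^o integral $\int_1^s\!\int\mu^f_r(dy)\,\eta(y,r)\,dr$. The cross variation of $M^0$ and $M^f$ is
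\begin{equation}\label{cross}
J_s=\int_1^sdr\iint R(y-y')\,\mu^0_r(dy)\,\mu^f_r(dy').
\end{equation}
The quadratic variations satisfy $[M^0]_s\le[M^0-M^f]_s+2|J_s|$. For $p\ge2$, the two Burkholder-Davis-Gundy inequalities therefore give
\begin{equation}\label{bdg}
\|M^0_s\|_p\le C\|\phi^f-\phi\|_p+C\|J_s\|_{p/2}^{1/2}.
\end{equation}
Suppose that $f$ displaces $X^i_r$ by $h(r)$, and that $|h(r)|$ exceeds the right side of Eq.~(\ref{tube}) by a positive power of $t$. Then $\mu^0_r$ and $\mu^f_r$
are carried by the slabs $|x_i|\le|h(r)|/3$ and $|x_i-h(r)|\le|h(r)|/3$, up to masses that are $O(t^{-K})$ in every $L^p$. At such a time the integrand
in Eq.~(\ref{cross}) has modulus at most
\begin{equation}\label{overlap}
C\,[b_i(r)h(r)]^{-2}+O(t^{-K}).
\end{equation}

We can now complete the proof of (I). The second relation in Eq.~(\ref{ward}) gives $\ell_{i,2}^2\ge\tau_i(1,t)$. This is the required lower bound if $\beta=0$
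or $\gamma_i\ge1/z$. So let $\beta>0$ and $\gamma_i<1/z$. Take $L=X^i_1$ and the translation $qf$ of Eq.~(\ref{cm}), for which $h(r)=q\tau_i(r,t)$. Choose
\[
s=t-t^{1-\delta},\qquad q=t^{1/z+\gamma_i-1+2\delta}.
\]
For $r\le s$ we have $h(r)\ge ct^{1/z-\gamma_i+\delta}$, so Eq.~(\ref{overlap}) applies. It gives
$\|J_s\|_{p/2}\le Ct^{-2(1/z-\gamma_i+\delta)}\tau_i(1,t)+o(1)$, which tends to zero because $1/z\ge1/2$. Since $\psi$ is $\mathcal F_s$-measurable,
Eq.~(\ref{slow}) gives $\phi-\E\phi-M^0_s\prec t^{\beta(1-\delta)}$. Inserting the first relation of Eq.~(\ref{ward}) into Eq.~(\ref{bdg}), we find
\begin{equation}\label{lower}
\|\phi-\E\phi\|_p\le Ct^{1/z+\gamma_i-1+2\delta}\,\ell_{i,p}(t)+Ct^{\beta(1-\delta)+\epsilon}.
\end{equation}
The left side has exponent $\beta(\Gamma)=\beta$, and the last term has a smaller one if $\epsilon<\beta\delta$. Hence
$\omega_i\ge\beta+1-1/z-\gamma_i-2\delta=1/z-\gamma_i-2\delta$. Letting $\delta\to0$ proves Eq.~(\ref{main}).

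The first half of (II) is contained in Eq.~(\ref{local}). For the second half take $f=b(\cdot)x$, so that $\phi^f=\phi(x,t)$ and $h$ is constant.
As $\gamma_i>1/z$, Eq.~(\ref{overlap}) applies for all $r\ge t^\delta$. Its integral over these times is bounded, because $\gamma_i>1/2$. Earlier times contribute
at most $R(0)t^\delta$. Since $\delta$ is arbitrary, $J_t\prec1$. The covariance of the two heights is $\E J_t$, and Eq.~(\ref{bdg}) with $s=t$ shows that their
difference has exponent $\beta$.

For (III) we may assume $\beta>0$. By Eq.~(\ref{lower}) with $p=2$, it suffices to exclude a bound $\|\bar\phi(0,t)\|_2\le Ct^{\beta-c}$ for all $t$, where
$\bar\phi=\phi-\E\phi$ and $0<c<\beta$. Suppose that it holds, and put $u=t^{1-\delta}$ and $s=t-u$. Jensen's inequality, applied in both directions to
Eq.~(\ref{markov}), gives
\[
\langle\bar\phi(X_s,s)\rangle_{s,t}\le\phi(0,t)-\phi_{s,t}-\E\phi(0,s)\le\langle\bar\phi(X_s,s)\rangle_{1,t}.
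\]
In both measures $Y_s\prec t^{1/z}$, by Eq.~(\ref{wander}). Let $\delta_1=c/(2d)$. By Eq.~(\ref{sup}), the region $|Y_s|>t^{1/z+\delta_1}$ contributes $O(t^{-K})$.
Cover the remaining ball by $Ct^{2d\delta_1}$ cells of physical diameter $s^{1/z-\delta_1}$. The maximum of $|\bar\phi|$ over their centers has $L^2$ norm at most
$Ct^{d\delta_1+\beta-c}$. The largest oscillation on a cell is $\prec t^{\beta(1-\delta_1)}$, by Eq.~(\ref{local}) and a union bound over a grid of mesh $T^{-C'}$.
So $\phi_{s,t}$ has standard deviation at most $Ct^{\beta-c'}$, with $c'>0$ independent of $\delta$. By Eq.~(\ref{block}), that of $\phi^0_{s,t}$ is at most
$Ct^{\beta-c'}+Ct^{\epsilon-\delta}u^\beta$. For $\epsilon<\delta<c'$ this is $O(u^{\beta-c''})$ with $c''>0$, contrary to the hypothesis of (III).

We turn now to the stretched cutoff, first at the lower critical dimension. As before, $z$ refers to the undilated equation with the same $R$.

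(IV) \emph{If $d=2+2\rho$, in particular for regularized white noise in $d=2$, then for $0\le\theta\le1$}
\begin{equation}\label{theta}
\omega_i=\left(\frac{1-2\theta\gamma}{z}-(1-\theta)\gamma\right)_+,\qquad \gamma_d=\frac1{z+\theta(2-z)} .
\end{equation}

Here $\kappa=2$. We generalize the change of time of Ref.~\cite{escudero} to $d\hat t=a^{-2}dt$. It turns Eqs.~(\ref{kpz}) and~(\ref{noise}) exactly into the
equation with a fixed cutoff, the same $R$, and scale factor $t^{(1-\theta)\gamma}$. If $\theta\gamma<1/2$ we take $\hat t=t^{1-2\theta\gamma}/(1-2\theta\gamma)$,
and the new growth index is
\[
\hat\gamma=\frac{(1-\theta)\gamma}{1-2\theta\gamma}.
\]
The initial time is brought back to $1$ by a constant diffusive rescaling, which does not alter $z$. Then (I) gives
$\omega_i=(1-2\theta\gamma)(1/z-\hat\gamma)_+$, which is Eq.~(\ref{theta}), and the growth exponent is $(1-2\theta\gamma)\beta$.
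If $\theta\gamma\ge1/2$, both $V$ and $\tau_i(1,t)$ are $O(\ln t)$. Equation~(\ref{crude}) holds for a time-dependent covariance with the same proof. With
$U=(X_1^i)^2/4\tau_i(1,t)$ it gives $\ell_{i,p}=O(\ln t)$, so $\omega_i=0$.

At $\theta=1$ the new growth index vanishes, and Eq.~(\ref{theta}) reduces to the value $1/2$ of Ref.~\cite{escudero}. At $\theta=0$ it gives $1/z$.
This is consistent with the simulations of Ref.~\cite{co2}, in which the substrate grows by duplication of rows and columns, so that the lattice spacing is fixed in
physical space. With their estimate $z\approx1.613$, the threshold moves continuously from about $0.62$ to $0.5$ as $\theta$ goes from $0$ to $1$.
The early loss of correlation is thus caused by the stretching of the cutoff. The effect disappears when $z=2$, as in the linearized equation.

Above the lower critical dimension, any power-law stretching of the cutoff leads to the linear threshold.

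(V) \emph{If $d>2+2\rho$, $0<\theta\le1$ and $\gamma>0$, then at every coupling strength and for all $p\ge2$}
\begin{equation}\label{high}
\tau_i(1,t)\le\ell_{i,p}(t)^2\le C_p\,\tau_i(1,t).
\end{equation}
\emph{In particular the propagation length is bounded if and only if $\gamma>1/2$.}

The lower bound is again Eq.~(\ref{ward}). For the upper bound we use the second moment method for polymers~\cite{bolthausen}. The quantity $\E e^{2\phi}$ is the average of
$\exp\int_1^tR_r(Y_r-Y'_r)dr$ over two independent paths. Fix $2<\kappa'<\kappa\le d$. Since $a\ge1$, we have $|R_r(y)|\le C(a(r)+|y|)^{-\kappa'}$.
Given the positions at a time $r'>r$, the vector $Y_r-Y'_r$ is an isotropic Gaussian with variance at least $c\min(r'-r,r)$. Whatever those positions are, the conditional
mean of $\int_s^{r'}|R_r(Y_r-Y'_r)|dr$ is thus at most
\[
C\int_s^{r'}[a(r)^2+\min(r'-r,r)]^{-\kappa'/2}dr\le Ca(s)^{2-\kappa'}+Cs^{1-\kappa'/2}.
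\]
This is below $1/2$ for some fixed $s$. Expanding the exponential in time-ordered integrals (Khasminskii's lemma) gives $\E e^{2\phi}\le2e^{R(0)s}$ for all $t$.

To control the lower tail we use Chen's theorem~\cite{chen}, in the manner of Ref.~\cite{cnz}. It states that $\lambda^{-1}\ln\E e^{\lambda W}$ is convex in
$\lambda\in\mathbb{R}$ when $W$ is a convex Lipschitz function of a standard Gaussian vector. If $\E e^W=1$, the values $\lambda=-1,1,2$ give $\E e^{-W}\le\E e^{2W}$.
This applies to the logarithm of the conditional expectation of $e^\phi$ given finitely many Gaussian coordinates of the noise. By Fatou's lemma,
$\E e^{-\phi}\le\E e^{2\phi}\le C$. In the proof of Eq.~(\ref{crude}) the term $V$ served only to bound $-F$, so it can now be replaced by a constant.
The choice $U=(X_1^i)^2/4\tau_i(1,t)$ then gives Eq.~(\ref{high}).

In summary, the decorrelation threshold of the KPZ equation is determined by the undilated exponent $z$ and by the way in which the cutoff follows the expansion.
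With a fixed cutoff, dilation and propagation superpose at the level of exponents in every dimension. In a Bianchi I metric each axis then has its own threshold
$\gamma_i=1/z$, regardless of the other indices. With a stretched cutoff the threshold is given by Eq.~(\ref{theta}) at the lower critical dimension, and equals $1/2$ above it.

Several questions remain. We have not computed $z$, and the inequality $z<2$ in two dimensions is quoted from numerical work; none of the proofs uses it.
Our exponents are upper limits, so they do not determine scaling functions or logarithmic corrections at the threshold. The lower bound in (I) requires noise
correlations that decay at least as $|y|^{-2}$. Finally, the method relies on the Feynman-Kac formula, and does not cover the conserved equations also considered in
Ref.~\cite{escudero}. It would be interesting to know whether their threshold depends on the cutoff in the same way.

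\begin{thebibliography}{99}
\bibitem{escudero} C. Escudero, \emph{Nonlinear field theories during homogeneous spatial dilation}, arXiv:1208.2135.
\bibitem{kpz} M. Kardar, G. Parisi, and Y.-C. Zhang, Phys. Rev. Lett. {\bf 56}, 889 (1986).
\bibitem{pastor} J. M. Pastor and J. Galeano, Cent. Eur. J. Phys. {\bf 5}, 539 (2007).
\bibitem{co1} I. S. S. Carrasco and T. J. Oliveira, \emph{Circular Kardar-Parisi-Zhang interfaces evolving out of the plane}, arXiv:1810.11292.
\bibitem{co2} I. S. S. Carrasco and T. J. Oliveira, \emph{Kardar-Parisi-Zhang growth on square domains that enlarge nonlinearly in time}, arXiv:2206.10282.
\bibitem{blr} G. Barraquand, P. Le Doussal, and A. Rosso, \emph{Stochastic growth in time dependent environments}, arXiv:1909.11557.
\bibitem{bc} L. Bertini and N. Cancrini, J. Stat. Phys. {\bf 78}, 1377 (1995).
\bibitem{svbo} U. Schulz, J. Villain, E. Br\'ezin, and H. Orland, J. Stat. Phys. {\bf 51}, 1 (1988).
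\bibitem{hf} T. Hwa and D. S. Fisher, \emph{Anomalous fluctuations of directed polymers in random media}, arXiv:cond-mat/9309016.
\bibitem{mejane} O. Mejane, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 40}, 299 (2004).
\bibitem{chatterjee} S. Chatterjee, \emph{The universal relation between scaling exponents in first-passage percolation}, arXiv:1105.4566.
\bibitem{ad} A. Auffinger and M. Damron, \emph{The scaling relation $\chi=2\xi-1$ for directed polymers in a random environment}, arXiv:1211.0992.
\bibitem{ferrari} P. L. Ferrari, \emph{Slow decorrelations in KPZ growth}, arXiv:0806.1350.
\bibitem{nualart} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed. (Springer, Berlin, 2006).
\bibitem{bolthausen} E. Bolthausen, Commun. Math. Phys. {\bf 123}, 529 (1989).
\bibitem{chen} W.-K. Chen, \emph{A Gaussian convexity for logarithmic moment generating functions with applications in spin glasses}, arXiv preprint (2023), Theorem 1.
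\bibitem{cnz} C. Cosco, S. Nakajima, and O. Zeitouni, \emph{Maximum of the two-dimensional directed polymer in the critical window}, arXiv:2610.41989, Proposition 2.4.
\end{thebibliography}

\end{document}
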